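\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}

\newcommand\bC{{\mathbb C}}
\newcommand\bZ{{\mathbb Z}}
\newcommand\CO{{\mathcal O}}
\newcommand\cCO{{\overline{\mathcal O}}}
\newcommand\CA{{\mathcal A}}
\newcommand\CB{{\mathcal B}}
\newcommand\CV{{\mathcal V}}
\newcommand\fg{{\mathfrak g}}
\newcommand\fh{{\mathfrak h}}
\newcommand\fl{{\mathfrak l}}
\newcommand\fn{{\mathfrak n}}
\newcommand\fs{{\mathfrak s}}
\newcommand\gl{{\mathfrak{gl}}}
\newcommand\la{{\lambda}}
\newcommand\ep{{\epsilon}}
\newcommand\Imax{I_{\max}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
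\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title{The Kraft--Procesi model as a cyclic submodule: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\CO$ be a nilpotent orbit of a complex symplectic or orthogonal group.
Barbasch and Wong proved that Brylinski's quantization of $\cCO$ is the
submodule generated by the spherical vector in a deformed unipotent
representation. We give a short proof. Both modules are quotients of the
enveloping algebra, and we compare the two ideals by lifting them through dual
pairs.
\end{abstract}

\maketitle

\section{Introduction}

The closure of a nilpotent orbit $\CO$ of $G=Sp(2n,\bC)$ or $O(n,\bC)$ need not
be normal, and Kraft and Procesi \cite{KP} determined when it is. The failure
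is measured by the inclusion of rings of regular functions
\begin{equation}\label{eq:R}
R(\cCO)\subseteq R(\CO).
\end{equation}
Both rings have counterparts among the $(\fg_c,K_c)$-modules of $G$, regarded
as a real group. Brylinski \cite{Br} quantized the Kraft--Procesi construction
and obtained a module $\CB(\cCO)$ with the $K_c$-types of $R(\cCO)$. Barbasch
\cite{B} constructed a unipotent representation with the $K_c$-types of
$R(\CO)$, and twisting its inducing data by $|\det|$ gives a module $\CB(\CO)$
(Definition \ref{def:BO}). The main theorem of Barbasch and Wong
\cite[Theorem 1.1]{BW} lifts \eqref{eq:R} to these modules.

\begin{theorem}[Theorem \ref{thm:main}]
For every nilpotent orbit $\CO$ of $Sp(2n,\bC)$ or $O(n,\bC)$, the
$(\fg_c,K_c)$-module $\CB(\cCO)$ is isomorphic to the submodule of $\CB(\CO)$
generated by the spherical vector.
\end{theorem}

The proof in \cite{BW}, the only earlier one we know of, is a count of
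$K_c$-types. It depends on
\begin{itemize}
\item the dual pair correspondence for unipotent representations, from \cite{B};
\item calculations of intertwining operators on the diminutive $K_c$-types;
\item a list of all possible composition factors, obtained from Weyl group
cells for even symplectic orbits and extended to the others by an appeal to
Kazhdan--Lusztig theory.
\end{itemize}
We use none of these, and no result of \cite{BW}. Our inputs are Brylinski's
theorem (Theorem \ref{thm:Br}), the first fundamental theorem of invariant
theory, and textbook facts about enveloping algebras. All orbits of both groups
are treated at once. The diminutive multiplicities and the list of composition
factors are further results of \cite{BW}, which we do not reprove.

\medskip
The argument runs as follows. Brylinski's module is $U(\fg)/J$, where $\gr J$
is the ideal of $\cCO$. The cyclic submodule of $\CB(\CO)$ is $U(\fg)/I$, where
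$I$ is the annihilator of the spherical vector. So it suffices to prove that
\[
J\subseteq I\qquad\text{and}\qquad \CO\subseteq\CV(I),
\]
where $\CV(I)$ is the associated variety. Section \ref{sec:pairs} proves the
first inclusion by showing that lifting of ideals is compatible with parabolic
induction. Section \ref{sec:cyclic} proves the second by lifting $I$ once more,
to an auxiliary group. There the lift annihilates a generalized Verma module,
for reasons of infinitesimal character alone. Hence the lift has a large
associated variety, and so does $I$.

\medskip
Several of the ideas are borrowed. The plan of Section \ref{sec:pairs} is that
of \cite[Section 3]{BW}, and Proposition \ref{prop:ind} is a version for ideals
of the induction principle in \cite{AB}. The shift by $2\rho$ in its proof is
familiar from Cartan subquotients of Hamiltonian reductions \cite{Lo}. Lifting
of ideals is studied in \cite{Pr}, and Lemma \ref{lem:ann} goes back in essence
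to Duflo \cite{D}. Lemma \ref{lem:max} includes a case of the correspondence of
infinitesimal characters \cite{Pz}, and Lemma \ref{lem:var} is the usual moment
map bound (compare \cite{LM}). The infinitesimal character argument for
generalized Verma modules is standard (compare \cite{V}). The idea of
controlling one lift by comparing two successive lifts with an induced module
is due to He \cite{He}, and is carried out with matrix coefficient integrals in
\cite{BMSZ}. For ideals it needs no analysis. We prove each of these
statements in the form in which we use it.

\section{Preliminaries}

\subsection{Spherical Modules}
Let $V$ be a complex symplectic or orthogonal space, $G$ its full isometry
group, and $K$ a maximal compact subgroup. Put $\ep=1$ if $V$ is symplectic and
$\ep=0$ if it is orthogonal. By an \textbf{ideal} of $U(\fg)$ we always mean a
$G$-stable two-sided ideal. Every $G$-stable left ideal is one. We identify
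$\fg^*$ with $\fg$ by the trace form, and write $\CV(I)\subseteq\fg$ for the
zero set of $\gr I$.

Let $Z_G=U(\fg)^G$. Its characters $\chi_\la$ are indexed by
$\la\in\bC^{\rank G}$ up to permutations and arbitrary sign changes, also when
$G=O(2n,\bC)$. An ideal $I$ has \textbf{infinitesimal character} $\la$ if
$I\cap Z_G=\ker\chi_\la$. Since $I\cap Z_G$ is the image of $I$ under averaging
over $K$, the sum $\Imax(\la)$ of all such ideals again has infinitesimal
character $\la$. It is the only maximal ideal that does.

The complexification $\fg_c$ is the sum of a holomorphic copy of $\fg$, again
denoted $\fg$, and an antiholomorphic copy commuting with it. We view
$(\fg_c,K_c)$-modules as bimodules in the usual way, with the holomorphic copy
acting on the left. If $v$ is a $K$-fixed vector, then
$\Ann(v)=\{u\in U(\fg): uv=0\}$ is an ideal. As $\fg_c=\fg\oplus\mathfrak k_c$,
the submodule generated by $v$ is
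\begin{equation}\label{eq:cyc}
U(\fg)v\cong U(\fg)/\Ann(v).
\end{equation}
In particular, the irreducible spherical module with parameter $\la$ is
$\overline X(\la)=U(\fg)/\Imax(\la)$.

\subsection{Strings and Induced Ideals}\label{sec:strings}
A \textbf{string} is a real sequence $s=(a,a+1,\dots,A)$. Let $m$ be its length
and $t=(a+A)/2$ its center. It is the parameter of the character $|\det|^{2t}$
of $GL(m,\bC)$.

Write $V=E\oplus V^\flat\oplus E^*$, where $E$ and $E^*$ are dual isotropic
subspaces of dimension $m$ and $V^\flat=(E\oplus E^*)^\perp$. Let $P$ be the
stabilizer of $E$. Then $\fg=\fn\oplus\fl\oplus\fn^-$, where $\fl\oplus\fn$ is
the Lie algebra of $P$ and $\fl=\gl(E)\oplus\fg^\flat$. For $x\in\gl(E)$,
\begin{equation}\label{eq:r}
\tr_{\fn}(\ad x)=2r\tr x,\qquad\text{where } r=\tfrac12(\dim V-m-1)+\ep .
\end{equation}
Let $\pi_s:U(\fg)\to U(\fg^\flat)$ be the linear map that vanishes on
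$\fn U(\fg)+U(\fg)\fn^-$ and is given on $U(\fl)$ by the homomorphism equal to
the identity on $\fg^\flat$ and to $(t+r)\tr$ on $\gl(E)$. Note that
$\pi_s(ux)=\pi_s(u)\pi_s(x)$ for $x\in\fl$.

\begin{definition}
For an ideal $I^\flat$ of $U(\fg^\flat)$, let $s*I^\flat$ be the largest ideal
of $U(\fg)$ that $\pi_s$ maps into $I^\flat$.
\end{definition}

This operation preserves inclusions. On $Z_G$ the map $\pi_s$ is the
Harish-Chandra homomorphism, so if $I^\flat$ has infinitesimal character
$\la^\flat$, then $s*I^\flat$ has infinitesimal character $(s,\la^\flat)$.

Induction of representations is normalized. Thus $\Ind_P^G(\sigma)$ consists of
functions with $f(pg)=\delta_P(p)^{1/2}\sigma(p)f(g)$, where
$\delta_P^{1/2}=|\det|^{2r}$ on $GL(E)$, and $G$ acts by right translation. We
take $K$ so that the Cartan involution $\theta$ preserves $\fl$ and exchanges
$\fn$ and $\fn^-$.

\begin{lemma}\label{lem:ann}
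Let $v$ be a spherical vector in an admissible representation $\Psi$ of
$G^\flat$, and let $f\in\Ind_P^G(|\det|^{2t}\boxtimes\Psi)$ be the spherical
vector with $f(1)=v$. Then $\Ann(f)=s*\Ann(v)$.
\end{lemma}

\begin{proof}
We claim that $(uf)(1)=\pi_s(u)v$ for $u\in U(\fg)$. For $u\in U(\fl)$ and for
$u\in\fn U(\fg)$ this is the transformation law under $P$. Let $x\in\fn^-$, and
let $y$ be the antiholomorphic copy of $\theta x\in\fn$. Then
$x+y\in\mathfrak k_c$, and $y$ commutes with $U(\fg)$. So
$(uxf)(1)=-(yuf)(1)=0$, which proves the claim.

Now $(uf)(k)=\pi_s(\Ad(k)u)v$ for $k\in K$, and $G=PK$. Hence $\Ann(f)$ is the
largest $K$-stable subspace that $\pi_s$ maps into $\Ann(v)$. It is an ideal,
so it equals $s*\Ann(v)$.
\end{proof}

\subsection{Nilpotent Orbits}
As in \cite{BW}, an orbit is recorded by the columns of its Young diagram. We
write $\CO=(c_0\ge c_1\ge\cdots)$ for symplectic groups and
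$\CO=(c_1\ge c_2\ge\cdots)$ for orthogonal groups, where $c_j=0$ for large $j$
and $c_{2i}+c_{2i+1}$ is even. Let $V_j$ be a space of dimension
$c_j+c_{j+1}+\cdots$, symplectic for $j$ even and orthogonal for $j$ odd, with
group $G_j$ and sign $\ep_j$. Let $\CO_j=(c_j,c_{j+1},\dots)\subseteq\fg_j$, so
that $\CO$ is $\CO_0$ or $\CO_1$. An element $X\in\fg_j$ lies in $\CO_j$ exactly
when
\begin{equation}\label{eq:rank}
\rank X^i=\dim V_{j+i}\qquad\text{for all } i\ge1 .
\end{equation}
On $\overline{\CO_j}$ the same formula holds with $\le$.

\subsection{Unipotent Representations}
Let $\rho_\ep(c)$ be the sequence $(\frac c2+\ep-1,\frac c2+\ep-2,\dots)$,
continued as long as its terms are at least $\ep/2$. The length of
$\rho_{\ep_j}(c_j)$ is $\rank G_j-\rank G_{j+1}$. Let $\la(\CO)$ be the
concatenation of the $\rho_{\ep_j}(c_j)$ over the columns of $\CO$. Up to signs
and order, this is the parameter written with strings in
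\cite[Section 2.4]{BW}.

\begin{definition}[\cite{BW}]\label{def:BO}
Call an index $j$ \textbf{paired} if $j$ is odd and $c_j=c_{j+1}>0$. Let
$b_1\ge\dots\ge b_k$ be the values of $c_j$ at the paired indices. Deleting
$c_j$ and $c_{j+1}$ for each paired $j$ leaves an orbit $\CO'$ of a group $G'$
of the same type as $G$. Put $\mathcal U(\CO')=\overline X(\la(\CO'))$ and
\[
\CB(\CO)=\Ind_{GL(b_1)\times\dots\times GL(b_k)\times G'}^{G}
\bigl(|\det|\boxtimes\dots\boxtimes|\det|\boxtimes\mathcal U(\CO')\bigr).
\]
\end{definition}

The order of the $GL$ factors does not matter, because inducing within
$GL(\sum b_i)$ gives $|\det|$ times a unitarily induced representation. By
Frobenius reciprocity, $\CB(\CO)$ has a spherical vector that is unique up to
scalars. Denote its annihilator by $I_\CO$, and write $I_j=I_{\CO_j}$.

The character $|\det|$ of $GL(b)$ has the string
$\la[b,b]=(1-\frac b2,\dots,\frac b2)$. By Lemma \ref{lem:ann} and induction in
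stages,
\begin{equation}\label{eq:I}
I_\CO=\la[b_1,b_1]*\cdots*\la[b_k,b_k]*\Imax(\la(\CO')).
\end{equation}
Up to signs and order, $\la[b,b]$ is $(\rho_0(b),\rho_1(b))$. So $I_j$ has
infinitesimal character $\la(\CO_j)$, whose coordinates have absolute value at
most $c_j/2$. We also read off from \eqref{eq:I} that
\begin{equation}\label{eq:paired}
I_j=\la[c_j,c_j]*I_{j+2}\qquad\text{if $j$ is paired.}
\end{equation}

\section{Dual Pairs and Lifting of Ideals}\label{sec:pairs}

\subsection{The Kraft--Procesi Model}
Let $V$ and $W$ be spaces of opposite types, with groups $G$ and $H$. Let
$\Omega=\Omega(V\otimes W)$ be the Weyl algebra of the symplectic space
$V\otimes W$, filtered by degree. As a bimodule, it is the oscillator
representation of the complex symplectic group. Symmetrized quadratic elements
give a homomorphism $\omega:U(\fg)\otimes U(\fh)\to\Omega$ with
$[\omega(x),w]=x\cdot w$ for $x\in\fg\oplus\fh$. The first fundamental theorem
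(see \cite{H}) says that the moment map sends $S(\fg)$ onto $S(V\otimes W)^H$.
By induction on the degree,
\begin{equation}\label{eq:fft}
(\Omega_{\le 2k+1})^H=\omega(U(\fg)_{\le k})\qquad\text{for all }k,
\end{equation}
and likewise with $G$ and $H$ exchanged.

Put $\Omega^{(j)}=\bigotimes_{i\ge j}\Omega(V_i\otimes V_{i+1})$ and
$S_j=\prod_{i>j}G_i$. Brylinski's module $\CB(\overline{\CO_j})$ is the space
of coinvariants of $\Omega^{(j)}$ under $S_j$ and under left and right
multiplication by $\fs_j$ \cite[Definition 6.1]{Br}. Since $S_j$ is reductive,
\[
\CB(\overline{\CO_j})=(\Omega^{(j)})^{S_j}\big/(\Omega^{(j)}\fs_j)^{S_j}.
\]

\begin{theorem}[{\cite[Theorem 6.3 and Corollary 6.4]{Br}}]\label{thm:Br}
The natural map $U(\fg)\to\CB(\cCO)$ is surjective. If $J_\CO$ is its kernel,
then $\gr J_\CO$ is the ideal of all polynomials vanishing on $\cCO$.
\end{theorem}

We write $J_j=J_{\CO_j}$.

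\begin{definition}
For an ideal $I$ of $U(\fh)$, put $\CA=\Omega\otimes U(\fh)/I$, and put
$\Delta(x)=\omega(x)\otimes1+1\otimes x$ for $x\in\fh$. The \textbf{lift} of
$I$ to $V$ is the ideal
\[
\Theta_V(I)=\{u\in U(\fg):\ \omega(u)\otimes1\in\CA\,\Delta(\fh)\}.
\]
\end{definition}

Lifting preserves inclusions. Let $u\mapsto\check u$ be the anti-automorphism
of $U(\fh)$ equal to $-1$ on $\fh$. The map
$w\otimes u\mapsto w\,\omega(\check u)$ identifies $\CA/\CA\Delta(\fh)$ with
$\Omega/\Omega\,\omega(\check I)$, so
\begin{equation}\label{eq:theta}
\Theta_V(I)=\{u\in U(\fg):\ \omega(u)\in\Omega\,\omega(\check I)\}.
\end{equation}

\begin{lemma}\label{lem:stages}
$J_j\subseteq\Theta_{V_j}(J_{j+1})$.
\end{lemma}

\begin{proof}
We have $\Omega^{(j)}=\Omega(V_j\otimes V_{j+1})\otimes\Omega^{(j+1)}$ and
$\fs_j=\fg_{j+1}\oplus\fs_{j+1}$. The coinvariant map
$q:\Omega^{(j+1)}\to U(\fg_{j+1})/J_{j+1}$ kills $\Omega^{(j+1)}\fs_{j+1}$,
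sends $1$ to $1$, and commutes with right multiplication by $\fg_{j+1}$. If
$u\in J_j$, then $\omega(u)\otimes1\in\Omega^{(j)}\fs_j$. Applying $1\otimes q$
gives $\omega(u)\otimes1\in\CA\,\Delta(\fg_{j+1})$.
\end{proof}

\subsection{An Induction Principle for Ideals}

\begin{proposition}\label{prop:ind}
Let $V=E\oplus V^\flat\oplus E^*$ with $\dim E=m$, and let $s$ be a string of
length $m$.
\begin{itemize}
\item[(a)] If the last entry of $s$ is $\frac12(\dim W-\dim V^\flat)-\ep$,
where $\ep$ is the sign of $V$, then
$\Theta_V(I)\subseteq s*\Theta_{V^\flat}(I)$ for every ideal $I$ of $U(\fh)$.
\item[(b)] If $W=F\oplus W^\flat\oplus F^*$ with $\dim F=m$, and $s$ is
arbitrary, then $\Theta_V(s*I^\flat)\subseteq s*\Theta_{V^\flat}(I^\flat)$ for
every ideal $I^\flat$ of $U(\fh^\flat)$.
\end{itemize}
\end{proposition}

\begin{proof}
We may assume $m>0$. In (a) put $F=0$, $W^\flat=W$ and $I^\flat=I$. In (b) put
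$I=s*I^\flat$. In both cases we must show that $\pi_s$ maps $\Theta_V(I)$ into
$\Theta_{V^\flat}(I^\flat)$. The data of Section \ref{sec:strings} for
$F\subseteq W$ are written with a subscript $H$. Let
$\pi_H:U(\fh)/I\to U(\fh^\flat)/I^\flat$ be the identity in (a), and the map
induced by $\pi_s$ in (b). Put $\zeta=t+r-\frac12\dim W$. The condition on $s$
in (a) says that $\zeta=0$.

\smallskip
\emph{Step 1: a projection of Weyl algebras.}
Let $Y=(E\otimes W)\oplus(V^\flat\otimes F)$. Then
\[
V\otimes W=(V^\flat\otimes W^\flat)\oplus(Y\oplus Y^*),\qquad
\Omega=\Omega^\flat\otimes\Omega(Y\oplus Y^*).
\]
The second factor acts on $S(Y)$ by multiplication and differentiation. In (a),
let $\mathcal F=S(Y)$ and $e=1$. In (b), let $D\in S^m(E\otimes F^*)$ be the
determinant, and let $\mathcal F=D^\zeta S(Y)[D^{-1}]$ and $e=D^\zeta$.

For $x\in\fl\oplus\fl_H$, the element $\omega(x)$ is a sum of two terms. One is
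$\omega^\flat(x)\in\Omega^\flat$, which is zero on $\gl(E)\oplus\gl(F)$. The
other acts on $\mathcal F$ as the natural derivation plus $\frac12\tr_Y x$.
Hence $e$ is an eigenvector of the second term, with eigenvalue
\[
\nu(x)=\begin{cases}
0, & x\in\fg^\flat\oplus\fh^\flat,\\
(\frac12\dim W+\zeta)\tr x=(t+r)\tr x, & x\in\gl(E),\\
(\frac12\dim V^\flat-\zeta)\tr x, & x\in\gl(F).
\end{cases}
\]

Give $E,F$ degree $1$, give $E^*,F^*$ degree $-1$, and give $V^\flat,W^\flat$
degree $0$. Then $\mathcal F$ lives in degrees $\ge0$, with $e$ in degree $0$.
Choose a linear form $e^*$ on $\mathcal F$ that vanishes in positive degrees
and has $e^*(e)=1$. Define
\[
\Pi:\Omega\to\Omega^\flat,\qquad \Pi(w^\flat\otimes w)=e^*(we)\,w^\flat .
\]
For reasons of degree, $\Pi$ kills $\omega(\fn+\fn_H)\Omega$ and
$\Omega\,\omega(\fn^-+\fn_H^-)$. For $x\in\fl\oplus\fl_H$ we have
$\Pi(w\,\omega(x))=\Pi(w)(\omega^\flat(x)+\nu(x))$. Therefore
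\begin{equation}\label{eq:Pi}
\Pi(\omega(u))=\omega^\flat(\pi_s(u))\qquad\text{for } u\in U(\fg).
\end{equation}

\smallskip
\emph{Step 2: the action of $\fh$.}
Let $\Phi=\Pi\otimes\pi_H:\CA\to\CA^\flat$. It kills $\Delta(\fn_H)\CA$ and
$\CA\Delta(\fn_H^-)$, and for $\alpha\in\CA$,
\begin{equation}\label{eq:Phi}
\Phi(\alpha\Delta(x))=\begin{cases}
\Phi(\alpha)\Delta^\flat(x), & x\in\fh^\flat,\\
\tr_{\fn_H}(\ad x)\,\Phi(\alpha), & x\in\gl(F).
\end{cases}
\end{equation}
Only the last line, which occurs in (b), needs checking. The signs of $V$ and
$W$ add up to $1$, so \eqref{eq:r} gives
$r+r_H=\frac12(\dim V^\flat+\dim W)$. The coefficient of $\tr x$ is therefore
$(\frac12\dim V^\flat-\zeta)+(t+r_H)=2r_H$, as claimed.

\smallskip
\emph{Step 3: conclusion.}
Take a basis $\{x_i\}$ of $\fh$ made of homogeneous bases of $\fn_H$, $\gl(F)$,
$\fh^\flat$ and $\fn_H^-$. Let $\{x^i\}$ be the dual basis for the trace form.
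The element $h=\sum_{x_i\in\fn_H}[x_i,x^i]$ lies in $\fl_H$, and pairs with
$y\in\fl_H$ to give $\tr_{\fn_H}(\ad y)$. This trace vanishes on $\fh^\flat$, so
\[
h=\sum_{x_i\in\gl(F)}\tr_{\fn_H}(\ad x_i)\,x^i .
\]
Let $u\in\Theta_V(I)$. Since $\omega(u)\otimes1$ is $H$-invariant, averaging
gives an $H$-equivariant linear map $\phi:\fh\to\CA$ with
\[
\omega(u)\otimes1=\sum_i\phi(x^i)\Delta(x_i).
\]
Apply $\Phi$. The terms with $x_i\in\fn_H^-$ vanish. By \eqref{eq:Phi}, those
with $x_i\in\gl(F)$ add up to $\Phi(\phi(h))$. For $x_i\in\fn_H$ we have
$\phi(x^i)\Delta(x_i)=\Delta(x_i)\phi(x^i)-\phi([x_i,x^i])$, so these terms add
up to $-\Phi(\phi(h))$. Only the terms with $x_i\in\fh^\flat$ remain. By
\eqref{eq:Pi} and \eqref{eq:Phi},
$\omega^\flat(\pi_s(u))\otimes1\in\CA^\flat\Delta^\flat(\fh^\flat)$.
\end{proof}

\begin{lemma}\label{lem:max}
Suppose $c=\dim V-\dim W\ge0$. Let $\mu$ be a real infinitesimal character of
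$H$, and put $\la=(\rho_\ep(c),\mu)$, where $\ep$ is the sign of $V$. Then
\[
\Theta_V(\Imax(\mu))\subseteq\Imax(\la)\qquad\text{and}\qquad
\Theta_W(\Imax(\la))\subseteq\Imax(\mu).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:fft}, $\omega(Z_G)=\Omega^{G\times H}=\omega(Z_H)$. Let $I$ be an
ideal of $U(\fh)$. Averaging $\Omega\,\omega(\check I)$ over $G$ gives
$\omega(\check I)$, again by \eqref{eq:fft}. Averaging next over $H$ gives
$\omega(I\cap Z_H)$, because $\check z=z$ on $Z_H$. So by \eqref{eq:theta},
\begin{equation}\label{eq:center}
\Theta_V(I)\cap Z_G=\{z\in Z_G:\ \omega(z)\in\omega(I\cap Z_H)\}.
\end{equation}

Write $\mu=(\mu_1,\dots,\mu_k)$ and take $I=(\mu_1)*\cdots*(\mu_k)*0$, which has
infinitesimal character $\mu$. Apply Proposition \ref{prop:ind}(b) $k$ times,
and then (a) with $m=\rank G-k$. We arrive at two groups of rank zero, for
which $\Omega=\bC$ and $\Theta(0)=0$. Thus
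\[
\Theta_V(I)\subseteq(\mu_1)*\cdots*(\mu_k)*s*0 .
\]
The string $s$ has length $\rank G-\rank H$ and begins with $1-\ep-c/2$, so
$-s=\rho_\ep(c)$. The right side therefore has infinitesimal character $\la$.

Put $\mathfrak m=\omega(\ker\chi_\mu)$. This is an ideal of codimension at most
one in $\Omega^{G\times H}$. By \eqref{eq:center}, its preimage in $Z_G$ lies
in $\ker\chi_\la$. So $\mathfrak m$ is maximal, and its preimages in $Z_G$ and
$Z_H$ are $\ker\chi_\la$ and $\ker\chi_\mu$. This statement is symmetric in $G$
and $H$. By \eqref{eq:center} and its mirror image, $\Theta_V(\Imax(\mu))$ has
infinitesimal character $\la$, and $\Theta_W(\Imax(\la))$ has infinitesimal
character $\mu$.
\end{proof}

\begin{corollary}\label{cor:lift}
Suppose $j$ is not paired.
\begin{itemize}
\item[(a)] $\Theta_{V_j}(I_{j+1})\subseteq I_j$.
\item[(b)] Let $\widetilde V=E\oplus V_{j+1}\oplus E^*$ with $\dim E=m$, and
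let $s$ be the string of length $m$ that ends at $c_j/2-\ep_{j+1}$. Then
$\Theta_{\widetilde V}(I_j)\subseteq s*I_{j+1}$.
\end{itemize}
\end{corollary}

\begin{proof}
The same columns are deleted from $\CO_j$ and from $\CO_{j+1}$, and $\CO_j'$ is
$\CO_{j+1}'$ with the column $c_j$ put in front. So the expressions
\eqref{eq:I} for $I_j$ and $I_{j+1}$ involve the same strings. Remove these
with Proposition \ref{prop:ind}(b), and apply Lemma \ref{lem:max} to the
maximal ideals that remain. This gives both
$\Theta_{V_j}(I_{j+1})\subseteq I_j$ and $\Theta_{V_{j+1}}(I_j)\subseteq
I_{j+1}$. The first inclusion is (a). The second, with Proposition
\ref{prop:ind}(a), gives
$\Theta_{\widetilde V}(I_j)\subseteq s*\Theta_{V_{j+1}}(I_j)\subseteq
s*I_{j+1}$.
\end{proof}

\begin{proposition}\label{prop:upper}
$J_j\subseteq I_j$ for all $j$.
\end{proposition}

\begin{proof}
Use descending induction on $j$. If $V_j=0$, both ideals are zero. Otherwise
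Lemma \ref{lem:stages} and the induction hypothesis give
$J_j\subseteq\Theta_{V_j}(I_{j+1})$. If $j$ is not paired, Corollary
\ref{cor:lift}(a) finishes the proof. If $j$ is paired, then $j+1$ is not.
Apply Corollary \ref{cor:lift}(b) to $j+1$, with $m=c_j$ and
$\widetilde V=V_j$. The string is $\la[c_j,c_j]$, so by \eqref{eq:paired},
\[
\Theta_{V_j}(I_{j+1})\subseteq\la[c_j,c_j]*I_{j+2}=I_j .\qedhere
\]
\end{proof}

\section{The Associated Variety of the Cyclic Submodule}\label{sec:cyclic}

This section shows that the spherical vector of $\CB(\CO)$ generates a
submodule of full size.

\begin{theorem}\label{thm:lower}
$\CO_j\subseteq\CV(I_j)$ for all $j$.
\end{theorem}

We need an upper bound for the variety of a lift, and a lower bound for that of
an induced ideal. For $T\in\Hom(W,V)$, let $T^*\in\Hom(V,W)$ be its adjoint. Up
to nonzero scalars, $TT^*\in\fg$ and $T^*T\in\fh$ are the two moment maps.

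\begin{lemma}\label{lem:var}
Every element of $\CV(\Theta_V(I))$ has the form $TT^*$ with $T^*T\in\CV(I)$.
\end{lemma}

\begin{proof}
Let $C=\{TT^*:T^*T\in\CV(I)\}$. By the first fundamental theorem,
$T\mapsto TT^*$ is the quotient map by $H$ followed by a closed embedding. It
takes closed $H$-stable sets to closed sets, so $C$ is a closed cone.

Let $p$ be a homogeneous polynomial vanishing on $C$. By the Nullstellensatz,
after replacing $p$ by a power, $p(TT^*)$ lies in the ideal of $S(V\otimes W)$
generated by the pullback of $\gr I=\gr\check I$. Let $k$ be the degree of $p$,
and let $u\in U(\fg)_{\le k}$ have symbol $p$. Then
$\omega(u)\in\Omega\,\omega(\check I)+\Omega_{\le2k-1}$. Averaging over $H$ and
using \eqref{eq:fft}, we get
$\omega(u)\in\Omega\,\omega(\check I)+\omega(U(\fg)_{\le k-1})$. Hence
$p\in\gr\Theta_V(I)$, and so $\CV(\Theta_V(I))\subseteq C$.
\end{proof}

\begin{proposition}\label{prop:big}
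Let $s=(a,\dots,A)$ be a string of length $m\ge1$, and let $I^\flat$ be an
ideal of $U(\fg^\flat)$ with infinitesimal character $\la^\flat$. Assume that
\begin{itemize}
\item[(i)] every coordinate of $(s,\la^\flat)$ has absolute value less than
$A+1$;
\item[(ii)] $\CV(I^\flat)$ contains an orbit with columns $(d_1,d_2,\dots)$,
where $m\ge d_1$, and $m-d_1$ is even if $V$ is orthogonal.
\end{itemize}
Then $\CV(s*I^\flat)$ contains the orbit with columns $(m,m,d_1,d_2,\dots)$.
\end{proposition}

We first deduce the theorem, and then prove the proposition.

\subsection{Proof of Theorem \ref{thm:lower}}
Use descending induction on $j$. If $V_{j+1}=0$, then $\CO_j=\{0\}$, which lies
in $\CV(I_j)$ because $I_j$ is proper. Assume from now on that $V_{j+1}\ne0$.

\smallskip
\noindent\textbf{Case I: $j$ is paired.} By \eqref{eq:paired},
$I_j=\la[c_j,c_j]*I_{j+2}$. Here $A=c_j/2$, so condition (i) of Proposition
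\ref{prop:big} holds. Condition (ii) holds for $\CO_{j+2}$ by induction, since
$c_{j+1}-c_{j+2}$ is even. The proposition gives $\CO_j\subseteq\CV(I_j)$.

\smallskip
\noindent\textbf{Case II: $j$ is not paired.} Take $m=c_{j+1}$ in Corollary
\ref{cor:lift}(b). We get $\Theta_{\widetilde V}(I_j)\subseteq s*I_{j+1}$,
where $s$ ends at $A=c_j/2-\ep_{j+1}$. We have
\[
m<2A+2 .
\]
Indeed, this reads $c_{j+1}<c_j+2$ for even $j$, and $c_{j+1}<c_j$ for odd $j$.
So the first entry $A-m+1$ of $s$ exceeds $-A-1$, and the coordinates of
$\la(\CO_{j+1})$ have absolute value at most $m/2<A+1$. This is condition (i).
Condition (ii) holds for $\CO_{j+1}$ by induction, with $d_1=m$.

Therefore $\CV(\Theta_{\widetilde V}(I_j))$ contains an element $\widetilde X$
with columns $(m,m,c_{j+1},c_{j+2},\dots)$. By Lemma \ref{lem:var},
$\widetilde X=TT^*$ with $X=T^*T\in\CV(I_j)$. As $\widetilde X^{i+1}=TX^iT^*$,
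\[
\rank X^i\ \ge\ \rank\widetilde X^{i+1}=\dim V_{j+i}\qquad\text{for all }i\ge1 .
\]
On the other hand, $X\in\CV(J_j)=\overline{\CO_j}$ by Proposition
\ref{prop:upper} and Theorem \ref{thm:Br}. So equality holds for every $i$, and
$X\in\CO_j$ by \eqref{eq:rank}. Since $\CV(I_j)$ is $G_j$-stable, it contains
$\CO_j$. \qed

\subsection{Proof of Proposition \ref{prop:big}}
Let $\fn^-$ act on $U(\fg^\flat)/I^\flat$ by zero, and $\gl(E)$ by $(t+r)\tr$.
Form the generalized Verma module
\[
M=U(\fg)\otimes_{U(\fl+\fn^-)}U(\fg^\flat)/I^\flat
\ \cong\ U(\fn)\otimes U(\fg^\flat)/I^\flat ,
\]
with generator $\mathbf 1$. It has infinitesimal character $(s,\la^\flat)$. It
is locally finite under $\gl(E)$, and graded by the eigenvalues of the identity
element of $\gl(E)$.

\smallskip
\emph{Step 1: $s*I^\flat$ annihilates $M$.} We have
$u\mathbf 1\equiv\pi_s(u)\mathbf 1$ modulo $\fn M$. So the submodule
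$M'=(s*I^\flat)M=(s*I^\flat)\mathbf 1$ lies in $\fn M$. Suppose $M'\ne0$. Its
lowest nonzero graded piece is killed by $\fn^-$, and contains a lowest weight
vector $y$ for $\gl(E)$. The weight $\eta_1\le\dots\le\eta_m$ of $y$ has
entries in $t+r+\bZ$, and their sum exceeds $m(t+r)$ because $y\in\fn M$. Hence
$\eta_m\ge t+r+1$. Subtracting the half sum of positive roots from $\eta$ gives
$\kappa_i=\eta_i-r-\frac{m+1}2+i$, and so
\[
\kappa_m\ \ge\ t+\tfrac{m-1}2+1=A+1 .
\]

The vector $y$ is killed by the nilradical of a parabolic subalgebra with Levi
factor $\gl(1)^m\oplus\fg^\flat$. By the Harish-Chandra homomorphism, each
$z\in Z_G$ acts on $y$ as the element of $Z_{G^\flat}$ obtained from $z$ by
setting the first $m$ coordinates equal to $\kappa$. Choose a maximal ideal
$\ker\chi_\mu$ of $Z_{G^\flat}$ that contains the annihilator of $y$ in
$Z_{G^\flat}$. Then $\chi_{(s,\la^\flat)}=\chi_{(\kappa,\mu)}$. So
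$\pm\kappa_m$ is a coordinate of $(s,\la^\flat)$, contrary to (i). Thus $M'=0$.

For the filtration $U(\fg)_{\le k}\mathbf 1$, the module $\gr M$ is the
quotient of $S(\fg)$ by the ideal generated by $\fn^-$, $\gl(E)$ and
$\gr I^\flat$. It is killed by $\gr(s*I^\flat)$, and so
\[
\CV(I^\flat)+\fn^-\subseteq\CV(s*I^\flat).
\]

\smallskip
\emph{Step 2: if $X^\flat$ has columns $(d_1,d_2,\dots)$, then $X^\flat+\fn^-$
meets the required orbit.} The map $X\mapsto\langle X\cdot,\cdot\rangle$
identifies $\fg$ with the symmetric forms on $V$ in the symplectic case, and
with the skew forms in the orthogonal case. Under it, $X^\flat+\fn^-$
corresponds to all forms on $V/E^*=E\oplus V^\flat$ that extend the form of
$X^\flat$. The form of $X^\flat$ has a radical of dimension $d_1$. Pair this
radical with a $d_1$-dimensional subspace of $E$, and put a nondegenerate form
on the remaining $m-d_1$ dimensions, as (ii) allows. The resulting extension is
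nondegenerate.

The corresponding $X$ has kernel $E^*$ and image $(E^*)^\perp$, and it induces
$X^\flat$ on $(E^*)^\perp/E^*=V^\flat$. Hence $\rank X=\dim V-m$, and
$\rank X^{i+2}=\rank(X^\flat)^i$ for $i\ge0$. So $X$ has columns
$(m,m,d_1,d_2,\dots)$. \qed

\section{Proof of the Main Theorem}

\begin{theorem}\label{thm:main}
Let $\CO$ be a nilpotent orbit of $Sp(2n,\bC)$ or $O(n,\bC)$, and let $f$ be
the spherical vector of $\CB(\CO)$. Then $J_\CO=I_\CO$, and
\[
\mathcal E:\CB(\cCO)=U(\fg)/J_\CO\longrightarrow\CB(\CO),\qquad u\mapsto uf,
\]
is an injective $(\fg_c,K_c)$-morphism onto the submodule generated by $f$.
Every morphism $\CB(\cCO)\to\CB(\CO)$ is a multiple of $\mathcal E$.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:upper}, $J_\CO\subseteq I_\CO$. By Theorem
\ref{thm:lower}, $\gr I_\CO$ vanishes on $\cCO$, so
$\gr I_\CO\subseteq\gr J_\CO$ by Theorem \ref{thm:Br}. Hence $J_\CO=I_\CO$, and
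\eqref{eq:cyc} gives the assertion about $\mathcal E$. Finally, a morphism is
determined by the image of $1$, which is spherical and hence a multiple of $f$.
\end{proof}

By the last assertion, $\mathcal E$ agrees up to a scalar with the map
constructed in \cite{BW}. The theorem also recovers the $K_c$-spectrum of
$\mathcal U(\CO')$, first computed by Barbasch (see \cite{B}).

\begin{corollary}
If $\CO=\CO'$, then $\CB(\cCO)\cong\mathcal U(\CO)$. In particular
$\mathcal U(\CO)|_{K_c}\cong R(\cCO)$.
\end{corollary}

\begin{proof}
In this case $\CB(\CO)=\mathcal U(\CO)$ is irreducible, so $\mathcal E$ is onto.
\end{proof}

\begin{example}
Take $\CO=(4,2,2,0)$ in $\mathfrak{sp}(8,\bC)$, whose closure is not normal.
The only paired index is $j=1$, and
\[
I_1=(0,1)*0\subseteq U(\mathfrak o(4)),\qquad
I_0=(0,1)*\Imax(2,1)\subseteq U(\mathfrak{sp}(8)).
\]
Case I shows that $\CV(I_1)$ contains the orbit $(2,2)$. Case II lifts $I_0$ to
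$O(8,\bC)$, where the lift lies in $(1,2)*I_1$. The variety of this ideal
contains the orbit $(2,2,2,2)$, on which $\widetilde X^2$ and $\widetilde X^3$
have ranks $4$ and $2$. So $\CV(I_0)$ contains an element $X$ with
$\rank X\ge4$ and $\rank X^2\ge2$, and this element lies in $\CO$.
\end{example}

\begin{thebibliography}{BMSZ}

\bibitem[AB]{AB} J. Adams and D. Barbasch, \emph{Reductive dual pair
correspondence for complex groups}, J. Funct. Anal. \textbf{132} (1995), 1--42.

\bibitem[B]{B} D. Barbasch, \emph{Unipotent representations and the dual pair
correspondence}, arXiv:1609.08998.

\bibitem[BMSZ]{BMSZ} D. Barbasch, J.-J. Ma, B. Sun and C.-B. Zhu, \emph{Special
unipotent representations of real classical groups: construction and
unitarity}, arXiv:1712.05552.

\bibitem[BW]{BW} D. Barbasch and K. D. Wong, \emph{Admissible modules and
normality of classical nilpotent orbits I}, arXiv:1801.06909.

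\bibitem[Br]{Br} R. Brylinski, \emph{Dixmier algebras for classical complex
nilpotent orbits via Kraft--Procesi models I}, in: The orbit method in geometry
and physics (Marseille, 2000), Birkh\"auser, 2003; arXiv:math/0201103.

\bibitem[D]{D} M. Duflo, \emph{Sur la classification des id\'eaux primitifs
dans l'alg\`ebre enveloppante d'une alg\`ebre de Lie semi-simple}, Ann. of
Math. \textbf{105} (1977), 107--120.

\bibitem[He]{He} H. He, \emph{Theta correspondence and quantum induction},
arXiv:math/0210370.

\bibitem[H]{H} R. Howe, \emph{Remarks on classical invariant theory}, Trans.
Amer. Math. Soc. \textbf{313} (1989), 539--570.

\bibitem[KP]{KP} H. Kraft and C. Procesi, \emph{On the geometry of conjugacy
classes in classical groups}, Comment. Math. Helv. \textbf{57} (1982), 539--602.

\bibitem[LM]{LM} H. Y. Loke and J.-J. Ma, \emph{Invariants and $K$-spectrums of
local theta lifts}, Compos. Math. \textbf{151} (2015), 179--206.

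\bibitem[Lo]{Lo} I. Losev, \emph{On categories $\mathcal O$ for quantized
symplectic resolutions}, Compos. Math. \textbf{153} (2017), 2445--2481.

\bibitem[Pr]{Pr} V. Protsak, \emph{Transfer of ideals and quantization of small
nilpotent orbits}, arXiv:0802.1952.

\bibitem[Pz]{Pz} T. Przebinda, \emph{The duality correspondence of
infinitesimal characters}, Colloq. Math. \textbf{70} (1996), 93--102.

\bibitem[V]{V} D. Vogan, \emph{Unitarizability of certain series of
representations}, Ann. of Math. \textbf{120} (1984), 141--187.

\end{thebibliography}
\end{document}
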